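# A short proof of the Bruin–Demers–Todd theorem on hitting and escaping statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruin, Demers and Todd proved that, for piecewise monotone interval maps with a contracting potential, one constant governs the probability of avoiding a small interval on every time scale, from hitting time statistics to escape rates. We give an elementary, self-contained proof. One short lemma, obtained by splitting orbits at their last visit to the hole, replaces spectral perturbation theory and treats all time scales at once. The large-images hypothesis is not needed. We also correct the statement at orientation-reversing periodic points.

## 1. The theorem and its history

### Setting

We use the setting of [BDT, §2]. Let $I=[0,1]$. Let $f:I\to I$ be continuous and strictly monotone on each member of a countable family $\mathcal Z$ of intervals with disjoint interiors, and let $D$ be the complement of the union of these interiors. An *$n$-cylinder* is a nonempty interval $\bigcap_{i<n}f^{-i}(\operatorname{int}Z_i)$ with $Z_i\in\mathcal Z$.

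Given a potential $\varphi$ with $\varphi|_D=-\infty$, put
$$S_n\varphi=\sum_{i<n}\varphi\circ f^i,\qquad w_n=e^{S_n\varphi},\qquad \mathcal Lv(x)=\sum_{f(y)=x}w_1(y)v(y).$$
Let $m$ be a nonatomic probability measure with $m(D)=0$ which is conformal, so that $\int\mathcal Lv\,dm=\int v\,dm$. Assume:

- **(F1)** $|w_n(x)/w_n(y)-1|\le C_d|f^nx-f^ny|$ whenever $x,y$ lie in the same $n$-cylinder.
- **(F2)** $\sum_{Z\in\mathcal Z}\sup_Zw_1<\infty$.
- **(F3)** $\sup w_{n_0}<\operatorname{ess\,inf}\mathcal L^{n_0}1$ for some $n_0$.
- **(F4)** For each nondegenerate interval $J\subset I\setminus D$ there is $n$ with $\operatorname{ess\,inf}\mathcal L^n1_J>0$.

There is then a unique invariant probability measure $\mu=hm$ (Proposition 2).

Let $z$ be a point at which every iterate of $f$ is continuous. Let $U=U_r$ be intervals containing $z$, with $u=\mu(U_r)>0$ and $\operatorname{diam}U_r\to0$ as $r\to0$. Thus $u\to0$. If $z$ has prime period $p$, assume as in [BDT]:

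- **(P)** $h$ is continuous at $z$, and $f^p$ is monotone at $z$, that is, $z$ lies in a $p$-cylinder.

Write $\tau(x)=\inf\{n\ge1:f^nx\in U\}$ and
$$a_t=\mu(\tau>t),\qquad H(r,t)=\frac{-\log a_t}{tu}.$$
For $s>0$ and $0<\alpha<\infty$, the limits studied in [BDT] are
$$L_{\alpha,s}=\lim_{r\to0}H(r,su^{-\alpha}),\qquad L_{0,s}=\lim_{t\to\infty}\lim_{r\to0}H(r,t),\qquad L_{\infty,s}=\lim_{r\to0}\lim_{t\to\infty}H(r,t).$$

If $z$ is not periodic, put $\theta_r=1$. Otherwise let $\lambda=e^{S_p\varphi(z)}$, let $u_-$ and $u_+$ be the $\mu$-measures of the parts of $U$ to the left and right of $z$, and put
$$\theta_r=(1-\lambda)\beta_r,\qquad
\beta_r=\begin{cases}1&\text{if $f^p$ increases at $z$},\\ \max\{1,\ (1+\lambda)\max(u_-,u_+)/u\}&\text{if $f^p$ decreases at $z$}.\end{cases}$$

**Theorem 1.** *Under these assumptions:*

*(a) $H(r,t)-\theta_r\to0$ as $r\to0$ and $t\to\infty$, with no relation imposed between $r$ and $t$.*

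*(b) For every sufficiently small $r$, $\lim_{t\to\infty}H(r,t)$ exists.*

*(c) If $\theta_r\to\theta$, then $L_{\alpha,s}=\theta$ for all $\alpha\in[0,\infty]$ and $s>0$. In particular,*
$$L_{\alpha,s}=\begin{cases}1&\text{if $z$ is not periodic},\\ 1-e^{S_p\varphi(z)}&\text{if $z$ has prime period $p$},\end{cases}\tag{1}$$
*provided that, when $f^p$ decreases at $z$, we have $U_r\subset f^p(U_r)$ for small $r$.*

Formula (1) is the main theorem of [BDT] (Theorem 2.1), proved there under an additional uniform large-images hypothesis (U).

The proviso in (c) loses nothing. It is used tacitly in [BDT, §2.3], in the step "$f^p(E_r^{p-1})=U_r$", and without it (1) can fail. For example, take the full tent map with Lebesgue measure, $z=2/3$ and $U_r=(z-r,z+3r)$. All the printed hypotheses of [BDT] hold. But the points of $U_r$ that do not return within two steps form $[z+3r/4,z+3r)$, and the limit is $\theta_r=9/16$ rather than $1/2$. Theorem 1 covers every family of holes allowed in [BDT], and shows that in the periodic case (1) holds exactly when $\beta_r\to1$.

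### Earlier proofs

The case $\alpha=\infty$ goes back to Bunimovich and Yurchenko [BY] for the doubling map, and to Keller and Liverani [KL2] in a general spectral setting. Keller [K] derived hitting time laws by the same method.

The only proof I know of the whole of (1) in the present generality is that of [BDT]. It combines Rychlik's spectral gap [R], a Lasota–Yorke inequality uniform in the hole, the spectral stability theorem [KL1], and the eigenvalue formula [KL2]. It then treats $\alpha=0$, $0<\alpha<\infty$ and $\alpha=\infty$ separately.

The main non-spectral approach uses time blocks separated by gaps that grow as the hole shrinks [FFT, HY, DHY, S]. Haydn and Yang [HY] and Davis, Haydn and Yang [DHY] treat $\alpha=\infty$. Shaabanian [S] treats $\alpha=0$ and $\alpha$ above a positive threshold. These three papers assume $\phi$-mixing or a Markov structure, and approximate the holes by cylinders. Kirsebom, Kunde and Persson [KKP] give a direct proof for $\alpha=1$ in the absence of short returns.

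### What is new

The contribution is the proof, and specifically Lemma 3. It uses blocks of one fixed length, with no gaps, no approximation of the hole by cylinders, and no spectral theory. Its only input is the classical mixing estimate for the map *without* a hole, which we also prove in §5. Sections 2–5 therefore rely on no result from the dynamics literature.

Two ingredients are old. Last-visit decompositions are standard in the study of hitting times (see, for example, [FFT, DHY]). Invariant sets of conditional densities go back to Pianigiani and Yorke [PY]; see [LM] for bounded variation. I have not seen them combined as below.

Section 6 is a supplement on the inducing results of [BDT]. It includes the range of small $\alpha$ for polynomial tails, which was left open there.

## 2. The key lemma

Functions are identified when they agree $m$-almost everywhere, and $\operatorname{var}v$ is the infimum of the total variations of the versions of $v$. We use two elementary facts, the first for any probability measure $\nu\ll m$:
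$$\Big\|v-\int v\,d\nu\Big\|_\infty\le\operatorname{var}v,\qquad \operatorname{var}(vv')\le\|v\|_\infty\operatorname{var}v'+\|v'\|_\infty\operatorname{var}v.\tag{2}$$

**Proposition 2** (classical [R, LSV]; proved in §5). *There is a unique invariant probability measure $\mu=hm$. Its density has bounded variation and is bounded away from $0$. There are $C\ge1$ and $\rho\in(0,1)$ such that $Pv=\mathcal L(hv)/h$ satisfies*
$$\operatorname{var}P^nv\le C\rho^n\operatorname{var}v\qquad(n\ge0).\tag{3}$$

The operator $P$ is positive, preserves $\mu$-integrals, and satisfies $P(v\cdot v'\circ f)=v'\,Pv$. Put
$$E_n=\{x:x,fx,\dots,f^{n-1}x\notin U\},\qquad A_k=U\cap\{\tau>k\}.$$
By invariance, $\mu(E_n)=a_n$. An orbit that visits $U$ before time $n$ has a last such visit, so
$$1_{E_n}=1-\sum_{j=0}^{n-1}1_{A_{n-1-j}}\circ f^j,\qquad\text{and hence}\qquad a_n=1-\sum_{k=0}^{n-1}\mu(A_k).\tag{4}$$

Set $B=C/(1-\rho)$ and $K=16B$. These constants depend neither on the hole nor on the block length $N$ below.

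**Lemma 3.** *Let $N$ satisfy $(C+5C^2N)\rho^N\le1/4$. Suppose that $(N+BK)u\le1/2$ and that each of $A_0,\dots,A_{N-1}$ is a union of at most two intervals. Then*
$$\left|\frac{a_{(\ell+1)N}}{a_{\ell N}}-a_N\right|\le BKu\qquad\text{for all }\ell\ge0,\tag{5}$$
*and $\lim_{t\to\infty}t^{-1}\log a_t$ exists and is finite.*

*Proof.* Let $Tv=P^N(1_{E_N}v)$. By (4),
$$Tv=P^Nv-\sum_{j=0}^{N-1}P^{N-j}\big(1_{A_{N-1-j}}\,P^jv\big).\tag{6}$$
Call $v$ *good* if $v\ge0$, $\int v\,d\mu=1$ and $\operatorname{var}v\le K$. For good $v$, (2) and (3) give
$$\|P^jv-1\|_\infty\le\operatorname{var}P^jv\le CK\rho^j,\qquad \operatorname{var}\big(1_{A_{N-1-j}}P^jv\big)\le5CK\rho^j+4.$$
Taking variations in (6), we get
$$\operatorname{var}Tv\le CK\rho^N+\sum_{j=0}^{N-1}C\rho^{N-j}(5CK\rho^j+4)\le\frac K4+4B=\frac K2.$$
Integrating (6) and comparing with (4), we get
$$\Big|\int Tv\,d\mu-a_N\Big|\le\sum_{j=0}^{N-1}u\,\|P^jv-1\|_\infty\le BKu.\tag{7}$$
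Since $a_N\ge1-Nu$, this gives $\int Tv\,d\mu\ge1/2$. Hence $Tv/\int Tv\,d\mu$ is good again.

Now $T^\ell1=P^{\ell N}1_{E_{\ell N}}$ has integral $a_{\ell N}$. By induction, $a_{\ell N}\ge2^{-\ell}$ and $v_\ell=T^\ell1/a_{\ell N}$ is good for every $\ell$. Applying (7) to $v_\ell$ gives (5).

Finally, $v_\ell\le1+K$, so
$$a_{(\ell+k)N}=a_{\ell N}\int_{E_{kN}}v_\ell\,d\mu\le(1+K)\,a_{\ell N}\,a_{kN}.$$
Thus $\log((1+K)a_{\ell N})$ is subadditive in $\ell$, and the limit exists along multiples of $N$. It exists for real $t\to\infty$ because $a_t$ is monotone. ∎

## 3. Short returns

**Lemma 4.** *Fix $k$. For small $r$, the set $A_k$ is a union of at most two intervals. As $r\to0$,*
$$\frac{\mu(A_k)}u=o(1)+\begin{cases}1&\text{if $z$ is not periodic, or $k<p$},\\ \beta_r-\lambda&\text{if $p\le k<2p$},\\ \theta_r&\text{if $k\ge2p$}.\end{cases}$$
*In the periodic case $\lambda<1$, and $\beta_r\to1$ if $U_r\subset f^p(U_r)$ for small $r$.*

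*Proof.* If $f^jz\ne z$, continuity gives $U\cap f^{-j}U=\emptyset$ for small $r$. So $A_k=U$ in the first case.

Let $z$ be periodic. By (F3), $\sup w_{n_0}<\int\mathcal L^{n_0}1\,dm=1$. Hence $\lambda^{n_0}=w_{pn_0}(z)<1$.

Let $\psi$ be the local inverse of $f^p$ that fixes $z$. For small $r$,
$$A_k=U\setminus\bigcup_{1\le i\le k/p}\psi^iU.$$
Each $\psi^iU$ is an interval containing $z$, so $A_k$ is a union of at most two intervals.

By conformality, $m(\psi J)=\int_Jw_p\circ\psi\,dm$. Both $w_p$ and $h$ are continuous and positive at $z$, by (F1) and (P). Therefore $\psi^i$ maps the two halves of $U$ to one-sided intervals at $z$ of $\mu$-measures $\lambda^iu_\pm+o(u)$. One-sided intervals on the same side of $z$ are nested, so on each side only the largest matters. Now let $k\ge p$, and omit errors $o(u)$.

If $\psi$ is increasing, measure $\lambda u_\pm$ is removed on the side $\pm$. This leaves $(1-\lambda)u$.

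If $\psi$ is decreasing, the intervals on the side $\pm$ have measures $\lambda u_\mp,\lambda^2u_\pm,\lambda^3u_\mp,\dots$. By symmetry, assume $u_+\ge u_-$.

- If $u_-\ge\lambda u_+$, then $\beta_r=1$. On each side the first term is the largest and is at most $u_\pm$. Again $(1-\lambda)u$ remains.
- If $u_-<\lambda u_+$, then $\beta_ru=(1+\lambda)u_+$, and the left half is removed entirely. On the right there remains $u_+-\lambda u_-=(\beta_r-\lambda)u$ if $k<2p$, and $(1-\lambda^2)u_+=\theta_ru$ if $k\ge2p$.

Lastly, $U\subset f^p(U)$ implies $\psi U\subset U$. For decreasing $\psi$ this gives $\lambda u_\pm\le u_\mp+o(u)$, so $\beta_r\to1$. ∎

## 4. Proof of Theorem 1

Fix any $N$ with $(C+5C^2N)\rho^N\le1/4$. By Lemma 4, Lemma 3 applies for small $r$. This proves (b).

Let $k_0=2p$ if $z$ is periodic and $k_0=0$ otherwise. Since $0<\theta_r\le1$, identity (4) and Lemma 4 give
$$|1-a_N-N\theta_ru|\le(k_0+o(1))\,u.$$
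Combine this with (5) and $-\log(1-x)=x+O(x^2)$. With $M=BK+k_0+1$, we find $r_N>0$ such that
$$\Big|\log\frac{a_{\ell N}}{a_{(\ell+1)N}}-N\theta_ru\Big|\le Mu\qquad(r<r_N,\ \ell\ge0).$$
Sum over $\ell$, and use the monotonicity of $a_t$ between consecutive multiples of $N$. This gives
$$|H(r,t)-\theta_r|\le\frac MN+\frac{N+M}{t}\qquad(r<r_N,\ t>0).$$
As $M$ does not depend on $N$, and $N$ can be arbitrarily large, (a) follows.

Suppose $\theta_r\to\theta$. By (a), $H$ has the joint limit $\theta$. This gives (c) for $0<\alpha<\infty$, since $su^{-\alpha}\to\infty$. It also gives both iterated limits, because their inner limits exist. For $\alpha=\infty$ this is (b). For $\alpha=0$, identity (4) gives
$$\lim_{r\to0}H(r,t)=\frac1t\sum_{k<\lfloor t\rfloor}\lim_{r\to0}\frac{\mu(A_k)}u,$$
and these limits exist by Lemma 4. Formula (1) follows from the last assertion of Lemma 4. ∎

## 5. Proof of the classical mixing estimate

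No hole appears in this section. We prove Proposition 2 by combining Rychlik's form of the Lasota–Yorke inequality with Doeblin's minorisation argument.

**Step 1: variation.** Put $\bar w_n=\sup w_n$. This sequence is submultiplicative and $\bar w_{n_0}<1$, so $\bar w_n\to0$.

For an $n$-cylinder $Z$, put $\bar w_Z=\sup_Zw_n$. Then (F1), (F2) and (F4) give, respectively,
$$\operatorname{var}_Zw_n\le C_d\bar w_Z,\qquad \sum_Z\bar w_Z<\infty,\qquad m(Z)>0.$$
For any version of $v$, summing over the branches of $f^n$ gives
$$\operatorname{var}\mathcal L^nv\le\sum_Z\Big(\operatorname{var}_Z(w_nv)+2\sup_Z|w_nv|\Big)\le\sum_Z\bar w_Z\Big(\operatorname{var}_Zv+(2+C_d)\sup_Z|v|\Big).$$
Choose finitely many cylinders so that the remaining ones have $\sum\bar w_Z\le\bar w_n$. On the chosen ones use $\sup_Z|v|\le\operatorname{var}_Zv+m(Z)^{-1}\int|v|\,dm$. On the others use $\sup|v|\le\operatorname{var}_Iv+\int|v|\,dm$. Taking the infimum over versions, we get, for some $b_n<\infty$,
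$$\operatorname{var}\mathcal L^nv\le(5+2C_d)\,\bar w_n\operatorname{var}v+b_n\int|v|\,dm.\tag{8}$$

Fix $q$ with $(5+2C_d)\bar w_q\le1/4$. Put $V=\max(1,4b_q)$ and
$$\mathcal D=\Big\{v\ge0:\int v\,dm=1,\ \operatorname{var}v\le V\Big\}.$$
By (8), if $v\in\mathcal D$ and $n$ is a positive multiple of $q$, then $\mathcal L^nv\in\mathcal D$ and $\operatorname{var}\mathcal L^nv\le V/2$.

**Step 2: a lower bound.** Partition $I$ into finitely many intervals $J$ with $0<m(J)\le1/(2V)$. For $v\in\mathcal D$,
$$\sum_Jm(J)\operatorname*{ess\,inf}_Jv\ge1-\frac{\operatorname{var}v}{2V}\ge\frac12.$$
So $v\ge\frac121_J$ for some $J$.

Each $J$ contains a nondegenerate interval disjoint from $D$. By (F4), $\operatorname{ess\,inf}\mathcal L^n1_J>0$ for some $n$. This persists for all larger $n$, because (F3) and the inequality $\mathcal L^{n_0}1\le\|\mathcal L^{n_0-1}1\|_\infty\,\mathcal L1$ show that $\operatorname{ess\,inf}\mathcal L1>0$.

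Hence there are a positive multiple $n$ of $q$ and $\delta\in(0,1/2]$ such that $\mathcal L^nv\ge\delta$ for all $v\in\mathcal D$.

**Step 3: contraction.** By Steps 1 and 2, the affine map $Gv=(\mathcal L^nv-\delta)/(1-\delta)$ sends $\mathcal D$ into itself. If $\int v\,dm=0$ and $\operatorname{var}v\le1$, then $1$ and $1+v$ lie in $\mathcal D$. So
$$\mathcal L^{kn}v=(1-\delta)^k\big(G^k(1+v)-G^k1\big)$$
has variation at most $2V(1-\delta)^k$. Using (8) and (2) for the intermediate iterates, we obtain $C'$ and $\rho<1$ with
$$\|\mathcal L^jv\|_\infty\le\operatorname{var}\mathcal L^jv\le C'\rho^j\operatorname{var}v\qquad\text{whenever }\int v\,dm=0.\tag{9}$$

Apply (9) to $\mathcal L1-1$. It shows that $\mathcal L^j1$ converges in $L^\infty$ and in variation to some $h$, with $\mathcal Lh=h$, $\int h\,dm=1$ and $h\ge\delta$. Thus $\mu=hm$ is invariant, and both $h$ and $1/h$ have bounded variation.

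With $\bar v=\int v\,d\mu$, we have $P^jv-\bar v=h^{-1}\mathcal L^j\big(h(v-\bar v)\big)$. So (2) and (9) give (3). In particular $\mu$ is mixing. Being equivalent to $m$, it is the only absolutely continuous invariant probability measure. ∎

This completes the proof of Theorem 1.

**Remark.** Condition (F1) was used only for the continuity of $w_p$ at $z$ and the bound $\operatorname{var}_Zw_n\le C_d\bar w_Z$. So the proof applies unchanged to the Gauss map, where (F1) fails but $w_n$ is continuous and monotone on each cylinder.

## 6. Supplement: inducing

Now let $f$ be any interval map with an ergodic invariant probability measure $\mu$. Let $Y$ be an interval containing the holes, and put $\kappa=\mu(Y)$ and $\nu=\mu|_Y/\kappa$. Let $F=f^R$ be the first return map to $Y$, with $R$ constant on each branch, and put $R_n=\sum_{i<n}R\circ F^i$.

Assume that $(F,\nu)$ and the holes satisfy the hypotheses of Theorem 1, with $\theta_r\to\theta$. Then $\theta>0$. The symbols $\tau,u,a_t,A_k,H,L_{\alpha,s}$ refer to $(f,\mu)$, for which (4) still holds.

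**Corollary 5.**

*(a) $L_{\alpha,s}=\theta$ for $0<\alpha\le1$, with no assumption on the tail of $R$.*

*(b) Let $0<\gamma\le1$. Suppose that for each small $\eta>0$ there is $c>0$ with $\nu(|R_n-n/\kappa|>\eta n)=O(e^{-cn^\gamma})$. Then $L_{\alpha,s}=\theta$ for $1<\alpha<1/(1-\gamma)$. If $\gamma=1$, then both $\liminf_{t\to\infty}H(r,t)$ and $\limsup_{t\to\infty}H(r,t)$ also tend to $\theta$ as $r\to0$.*

*(c) If $\nu(R\ge n)\ge c'e^{-cn^\gamma}$ for some $c,c'>0$, some $\gamma\in(0,1)$ and all large $n$, then $L_{\alpha,s}=0$ for $1/(1-\gamma)<\alpha\le\infty$.*

This gives the conclusions of [BDT, Theorem 3.2], with one qualification. For $\alpha=\infty$ in (b), I treat the upper and lower escape rates of $f$ and do not claim that they agree for fixed $r$. Part (a) settles the range left open in [BDT, §3.2]. The time change below is that of [BSTV, BDT], and the averaging step is in the spirit of [Z].

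*Proof.* Let $\sigma$ be the hitting time of $U$ under $F$, so that $\tau=R_\sigma\ge\sigma$ on $Y$.

*The case $\alpha<1$.* Here $tu\to0$, so (4) gives $-\log a_t\sim\sum_{k<\lfloor t\rfloor}\mu(A_k)$. Since $A_k\supset U\cap\{\sigma>k\}$, identity (4) and Theorem 1 for $F$ bound this sum below by $\kappa\,\nu(\sigma\le t)\sim\theta tu$.

The matching upper bound is trivial if $z$ is not periodic. If $z$ has $F$-period $q$, then $R_{2q}$ equals a constant $k_1$ near $z$. For small $r$ and all $k\ge k_1$, we then have $A_k\subset U\cap\{\sigma>2q\}$. By Lemma 4, this set has $\mu$-measure $(\theta+o(1))u$, which gives the upper bound.

*Time change.* Fix $\varepsilon\in(0,1/4)$ and put $n_\pm=\lfloor(1\pm\varepsilon)\kappa t\rfloor$. Let $d(t)$ be the $\nu$-measure of the set where $R_{n_-}\le t\le R_{n_+}$ fails. By the theorems of Kac and Birkhoff, $d(t)\to0$. Off that set, $\sigma>n_+$ implies $\tau>t$, which implies $\sigma>n_-$. Theorem 1(a) for $F$ therefore gives, for small $r$ and large $t$,
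$$e^{-(1+2\varepsilon)\theta tu}-d(t)\le\nu(\tau>t)\le e^{-(1-2\varepsilon)\theta tu}+d(t).\tag{10}$$

*The case $\alpha=1$.* Let $E=\{\tau>s/u\}$. By (10), $\nu(E)\to e^{-\theta s}$. Since $\mu(E\,\triangle\,f^{-j}E)\le2ju$, invariance gives
$$|\mu(E\cap Y)-\kappa\mu(E)|\le2ku+\Big\|\frac1k\sum_{j<k}1_Y\circ f^j-\kappa\Big\|_{L^1(\mu)}.$$
Letting $r\to0$ and then $k\to\infty$ shows that $\mu(E)\to e^{-\theta s}$. This proves (a).

*Part (b).* By ergodicity $a_n\to0$, so (4) gives
$$\kappa\,\nu(\tau>t)\le a_t=\sum_{k\ge\lfloor t\rfloor}\mu(A_k)\le\sum_{k\ge\lfloor t\rfloor}\nu(\tau>k).$$
Insert (10) and the large deviation bound on $d$. With $C_1,c_1>0$ independent of $r$ and $t$, we get
$$\kappa e^{-(1+2\varepsilon)\theta tu}-C_1e^{-c_1t^\gamma}\le a_t\le C_1u^{-1}e^{-(1-2\varepsilon)\theta tu}+C_1e^{-c_1t^\gamma}.$$
If $t=su^{-\alpha}$ with $1<\alpha<1/(1-\gamma)$, then $\log(1/u)=o(tu)$ and $tu=o(t^\gamma)$. So every limit point of $H$ lies within $2\varepsilon\theta$ of $\theta$. The same holds when $\gamma=1$, $r$ is small and fixed with $2u<c_1$, and $t\to\infty$. As $\varepsilon$ is arbitrary, (b) follows.

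*Part (c).* Since $a_t\ge\kappa\,\nu(R>t)$, we have $H(r,t)=O(t^{\gamma-1}/u)$. This tends to $0$ in the stated range. ∎
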